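\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\sB}{{\mathcal B}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sH}{{\mathcal H}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\IC}{{\rm IC}}
\newcommand{\Fil}{{\rm Fil}}

\begin{document}

\title{Higher Rational Singularities and Rational Points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blickle and Esnault showed that a projective, geometrically irreducible variety $X$ over $\F_q$ with Witt-rational singularities and trivial Chow group of 0-cycles has $1$ modulo $q$ rational points. We raise the modulus to an arbitrary power of $q$. If the singularities of $X$ are $m$-$F$-rational in the sense of Kawakami and Witaszek, and $CH_i(X\times_{\F_q}\overline{\F_q(X)})=\Q$ for $i\le m$, then $|X(\F_q)|\equiv 1+q+\dots+q^m$ modulo $q^{m+1}$ (Theorem \ref{main}). The dimension and the characteristic are arbitrary, and no resolution of singularities is assumed. The reason is that the constant sheaf and the intersection complex of such a variety agree in slopes $<m+1$ (Theorem \ref{local}). Toric examples show that the condition on the codimension of the singular locus, which is part of $m$-$F$-rationality, cannot be omitted.
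\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a projective, geometrically irreducible variety over $k=\F_q$. Chow groups have rational coefficients throughout. For $X$ smooth, Esnault \cite{E} proved that $CH_0(X\times_k\overline{k(X)})=\Q$ forces $|X(k)|\equiv 1$ modulo $q$. Blickle and Esnault (\cite{BE}, Theorem 1.1) extended this to varieties with Witt-rational singularities. Their proof uses the singularities only to know that
\begin{equation}\label{inj}
\sigma^*: H^n(X)^{<\mu}\to H^n(Y)\quad\text{is injective for all } n
\end{equation}
with $\mu=1$. Here $\sigma:Y\to X$ is an alteration with $Y$ smooth, $H^n$ is rigid cohomology with coefficients in $K={\rm Frac}\,W(k)$, and the superscript denotes the part of slopes $<\mu$. For $\mu=1$ this part is Witt vector cohomology by \cite{BBE}.

Later work has made the hypothesis easier to check. Chatzistamatiou and R\"ulling \cite{CR} developed the theory without resolutions and treated finite quotients. Gongyo, Nakamura and Tanaka \cite{GNT} treated klt threefolds in characteristic $p>5$. Baudin \cite{Ba} proved that $F$-rational singularities are Witt-rational in dimension 3. In every dimension he controlled the slope 0 part, which yields a congruence modulo $p$. All of this concerns slopes $<1$, so it does not reach beyond the modulus $q$.

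For smooth $X$, triviality of the Chow groups of cycles of dimension $\le m$ gives a congruence modulo $q^{m+1}$. See \cite{E}, section 3, and \cite{Fa} for the fibers of a morphism of smooth varieties. For singular $X$ this is false, even for toric $X$ and $m=1$ (section \ref{toric}). Hodge theory suggests that higher rational singularities are what is needed. Their analogue in characteristic $p$, the $m$-$F$-rational singularities, was recently defined by Kawakami and Witaszek \cite{KW} by means of the Cartier operator on coherent sheaves (see Definition \ref{def}). The case $m=0$ is $F$-rationality. Our main result is the following.

\begin{thm}\label{main}
Let $X$ be a projective, geometrically irreducible variety over $k=\F_q$ with $m$-$F$-rational singularities. If $CH_i(X\times_k\overline{k(X)})=\Q$ for $0\le i\le m$, then
\[
|X(\F_q)|\equiv 1+q+\dots+q^m \ \text{ modulo } q^{m+1}.
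\]
More generally, if $CH_i(X\times_k\bar k)\to CH_i(X\times_k\overline{k(X)})$ is onto for $0\le i\le m$, then $|X(\F_q)|\equiv\sum_{i=0}^m t_iq^i$ modulo $q^{m+1}$. Here $t_i\in\Z$ is the trace of Frobenius on the span of the homology classes of the $i$-cycles of $X\times_k\bar k$.
\end{thm}

As in \cite{BE}, we decompose the graph of an alteration. This is done in section \ref{chow}, and it proves the congruence for every $X$ which satisfies \eqref{inj} with $\mu=m+1$. For $m=0$ that statement contains the theorem of \cite{BE}. Most of the work lies in proving \eqref{inj}, which we derive from a local theorem. Let $K_X$ be the constant object and $\IC_X$ the intersection complex in the $p$-adic theory of Abe and Caro \cite{AC}, normalized to agree on the smooth locus.

\begin{thm}\label{local}
Let $X$ be a quasi-projective variety over $\F_q$ with $m$-$F$-rational singularities. Then the stalks of the cone of $K_X\to\IC_X$ have slopes $\ge m+1$. If $X$ is projective, then $H^n(X)^{<m+1}$ is pure of weight $n$, and \eqref{inj} holds with $\mu=m+1$.
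\end{thm}

The singularities need not be isolated, nor local complete intersections. One cannot reduce to isolated ones by slicing, since Bertini's theorem fails for $F$-rationality \cite{PS}. We keep instead the whole family of slices along a stratum. A class of {\it minimal} slope in the local cohomology of a slice spreads out to a Frobenius eigenclass on a pro-\'etale neighborhood in $X$ (section \ref{slopes}). The hypothesis rules out such eigenclasses in the local cohomology of the reflexive de Rham--Witt complex (section \ref{sing}).

One would like to drop the bound on the dimension of the singular locus from the definition of $m$-$F$-rationality, as one may for the Hodge theoretic analogue. The resulting singularities are called pre-$m$-$F$-rational in \cite{KW}. For them the theorem is false.

\begin{prop}\label{counter}
For every $m\ge1$ and every $q$ there is a projective toric variety $X$ over $k=\F_q$ with pre-$m$-$F$-rational singularities such that $CH_i(X\times_k\overline{k(X)})=\Q$ for $0\le i\le m$ and
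\[
|X(\F_q)|\equiv 1+q+\dots+q^{m-1}-q^m\ \text{ modulo } q^{m+1}.
\]
For $q>2$ this differs from the congruence of Theorem \ref{main}.
\end{prop}

\section{Higher rational singularities}\label{sing}

\subsection{Characteristic 0}
The $m$-rational singularities of Friedman and Laza \cite{FL} impose on $i$-forms, $i\le m$, the condition which rational singularities impose on functions. For a projective variety with such singularities, cohomology and intersection cohomology have the same Hodge pieces ${\rm gr}^i_F$ for $i\le m$ (see \cite{PP}). Theorem \ref{local} is the counterpart of this fact for slopes. By \cite{KW}, Theorem C, a normal variety is $m$-rational if and only if its reductions modulo all large primes are $m$-$F$-rational. This gives many examples, but our proofs do not use a lifting.

\subsection{Characteristic $p>0$}
Let $X$ be a normal variety of dimension $d$ over $k$, with smooth locus $j:U\to X$. Put $\Omega^{[i]}=j_*\Omega^i_U$ and $Z_r\Omega^{[i]}=j_*Z_r\Omega^i_U$. Let $C_r:Z_r\Omega^{[i]}\to\Omega^{[i]}$ be the $r$-th iterate of the Cartier operator.

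\begin{defn}[\cite{KW}]\label{def}
The variety $X$ is {\it $m$-$F$-rational} if
\begin{enumerate}
\item $X\setminus U$ has codimension $\ge 2m+2$;
\item $C_1$ is onto for $i\le m$;
\item $X$ is $F$-rational, and for each closed point $x$ and $r\gg0$ the map $C_r:H^l_x(Z_r\Omega^{[i]})\to H^l_x(\Omega^{[i]})$ is zero when $0<i\le m$ and $i+l\le d$.
\end{enumerate}
It is {\it pre-$m$-$F$-rational} if (2) and (3) hold.
\end{defn}

We have written (3) in the equivalent form of \cite{KW}, Theorem A(4). Recall that $X$ is $F$-rational if it is Cohen--Macaulay and $fF^r$ is injective on $H^d_x(\sO_X)$ for each closed point $x$, each $0\ne f\in\sO_{X,x}$ and $r\gg0$. We use one more result of \cite{KW}, their Theorem B: if $X$ is $m$-$F$-rational, then at all closed points
\begin{equation}\label{depth}
H^l_x(\Omega^{[i]})=0\quad\text{for } i\le m,\ i+l<d.
\end{equation}

For the rest of this section $X$ is affine and $m$-$F$-rational. A {\it chart} of $X$ is a noetherian scheme $S$ which is a filtered limit of affine \'etale $X$-schemes. We fix a closed subset $Z\subset X$ of codimension $c>0$, and write $H_Z(S,-)$ for cohomology with supports in its preimage.

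\begin{lem}\label{coh}
Let $S$ be a chart and $i\le m$.
\begin{itemize}
\item[(i)] $H^l_Z(S,\Omega^{[i]})=0$ for $i+l<c$.
\item[(ii)] If $i>0$ and $r\gg0$, then $C_r$ is zero on $H^{c-i}_Z(S,Z_r\Omega^{[i]})$.
\item[(iii)] $F$ and $F^a-1$, for $a\ge1$, are injective on $H^c_Z(S,\sO)$.
\end{itemize}
\end{lem}
\begin{proof}
By local duality, \eqref{depth} and condition (3) are statements about the coherent sheaves ${\mathcal E}xt^*(-,\omega_X)$ and maps between them. They therefore hold at every point $y\in X$, with $d$ replaced by $\dim\sO_{X,y}$. This gives (i) for $S=X$. Applied to smaller closed subsets, (i) shows that $H_Z^{c-i}(X,\Omega^{[i]})$ embeds in the sum of its localizations at the points of $Z$ of codimension $c$. This gives (ii) for $S=X$, and also the injectivity of $fF^r$ on $H^c_Z(X,\sO)$ for $f\neq0$ and $r\gg0$. These statements pass to $S$ by flat base change.

An element of one of the kernels in (iii) has a finite orbit under $F$. This orbit is killed by some nonzero $f\in\sO(X)$, so the element is zero.
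\end{proof}

\subsection{Reflexive Witt differentials}
For a chart $S$ we put $S_U=S\times_XU$ and
\[
\sW^i(S)=\Gamma(S_U,W\Omega^i).
\]
Normality gives $\sW^0=W\sO$. We write $\sW^{\le i}$ for the complex $\sW^0\to\dots\to\sW^i$, and similarly $W\Omega^{\le i}$. The absolute Frobenius acts on these complexes by an endomorphism $\varphi$, which is $p^lF$ in degree $l$.

We use derived Nakayama with respect to the Verschiebung $V$. Derived $V$-completeness passes to derived limits and to cohomology groups, and a derived complete module on which $V$ is onto is zero. Since $V$ acts nilpotently on each $W_r\Omega^i$, the groups $H^l(S_U,W\Omega^i)$ are derived $V$-complete.

\begin{lem}\label{exact}
For $i\le m$ the sequence
\begin{equation}\label{seq}
0\to\sW^{i-1}\xrightarrow{F}\sW^{i-1}\xrightarrow{dV}\sW^i/V\to\Omega^{[i]}\to0
\end{equation}
is exact on sections over each chart $S$. Moreover $H^l(S,\sW^i)=0$ for $l>0$, and the groups $H^l_Z(S,\sW^i)$ are derived $V$-complete.
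\end{lem}
\begin{proof}
This is clear for $m=0$, so let $m\ge1$. On $S_U$ the maps $F$ and $V$ are injective and \eqref{seq} is exact (\cite{Il}, I.3). We claim that
\begin{equation}\label{van}
H^l(S_U,W\Omega^i)=0\quad\text{for } i\le m,\ 0<l<2m+1-i.
\end{equation}
In this range $H^l(S_U,\Omega^i)=0$, by Lemma \ref{coh}(i) applied to $X\setminus U$. Also $H^l(S_U,W\Omega^{i-1}/F)=0$, by induction on $i$. So $H^l(S_U,W\Omega^i/V)=0$, and Nakayama gives \eqref{van}. The range contains $l=1$ for all $i\le m$. Hence \eqref{seq} is exact on sections over $S$.

The same induction, applied to the \v Cech complex of a finite affine cover of $S$, shows that the higher \v Cech cohomology of $\sW^i$ vanishes. So $\sW^i$ is acyclic on charts. Its cohomology with supports is then computed by a finite \v Cech complex with derived complete terms.
\end{proof}

The next proposition is the only place where condition (3) is used beyond \eqref{depth}. Its case $i=0$ is a Witt vector form of the argument of Smith \cite{Sm}.

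\begin{prop}\label{noeigen}
Let $S$ be a chart, $i\le m$ and $n\le c$. For all integers $a\ge1$ and $b\ge0$, the operator $\varphi^a-p^b$ is injective on $H^n_Z(S,\sW^{\le i})$.
\end{prop}
\begin{proof}
We omit $S$ from the notation. By Lemma \ref{coh}(i) and Nakayama, $H^l_Z(W\sO)=0$ for $l<c$. On $M=H^c_Z(W\sO)$ the map $V$ is injective, so $M$ is $V$-adically separated, and $M/V\subset H^c_Z(\sO)$. The operators $F$ and $F^a-p^b$ commute with $V$. They are injective on $M/V$ by Lemma \ref{coh}(iii), hence they are injective on $M$. It remains to show that
\begin{equation}\label{higher}
H^l_Z(\sW^i)=0\quad\text{for } 0<i\le m,\ i+l\le c,
\end{equation}
for then $H^n_Z(\sW^{\le i})$ embeds in $H^n_Z(W\sO)$.

By induction on $i$, we have $H^l_Z(\sW^{i-1})=0$, and $F$ is injective on $H^{l+1}_Z(\sW^{i-1})$. So \eqref{seq} shows that
\[
H^l_Z(\sW^i)/V\to H^l_Z(\Omega^{[i]})
\]
is injective. On the other hand, the projection $\sW^i\to\Omega^{[i]}$ factors for every $r$ as
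\[
\sW^i\xrightarrow{F^r}Z_r\Omega^{[i]}\xrightarrow{C_r}\Omega^{[i]}.
\]
By Lemma \ref{coh}(i) and (ii) it induces zero on $H^l_Z$. Nakayama now gives \eqref{higher}.
\end{proof}

We also need a bound on poles. It is analogous to the logarithmic extension theorem of Kawakami \cite{Kaw} for ordinary forms. From now on alterations are projective and have smooth source. They may be inseparable.

\begin{lem}\label{log}
Let $\sigma:Y\to X$ be an alteration, $S$ a chart, $i\le m$ and $\omega\in\sW^i(S)$. For every $r$, the image of $\sigma^*\omega$ in $W_r\Omega^i$ has at worst a logarithmic pole at each point of codimension 1 of $Y_S$.
\end{lem}
\begin{proof}
Choose $0\ne f\in\sO(X)$ killing the cokernel of $\Omega^i_X\to\Omega^{[i]}$ for all $i\le m$. By \eqref{seq} we can write $[f]\omega=\omega'+V\alpha+dV\beta$, where $\omega'$ comes from $W\Omega^i_S$. Then
\[
[f]^3\omega=[f]^2\omega'+V\bigl([f]^{2p}\alpha-2[f]^{2p-1}d[f]\,\beta\bigr)+dV\bigl([f]^{2p}\beta\bigr).
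\]
Both brackets are again multiples of $[f]^3$. By iteration, $[f]^3\omega$ comes from $W_r\Omega^i_S$ at every finite level $r$. We apply this to all $F^h\omega$. If $t$ is a uniformizer at the given point, we find an $e$ such that $[t]^eF^h\sigma^*\omega$ is regular there for all $h$.

It now suffices to prove the following for $p^{h+1-r}>e$: if $\eta$ is a rational section of $W_{r+h}\Omega^i$ and $[t]^eF^h\eta$ is regular, then the restriction of $\eta$ to level $r$ is logarithmic. This compares the kernels of two $W_{r+h}\sO$-linear maps which commute with \'etale base change. So we may check it on $k[t^{\pm1},x_2,\dots,x_d]$. There $W_r\Omega^i$ is graded by the degree $w\in p^{1-r}\Z$ in $t$. The logarithmic forms are those of degrees $w\ge0$, and $F$ multiplies degrees by $p$. If $w\le-p^{1-r}$, then $e+p^hw<0$, so $F^h\eta_w=0$. The kernel of $F^h$ is $V^rW_h\Omega^i$ (\cite{Il}, I.3.21). Thus $\eta_w$ restricts to zero at level $r$.
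\end{proof}

\section{Slopes of local cohomology}\label{slopes}

\subsection{Divisible complexes}
We work with overholonomic $F$-complexes on quasi-projective $k$-schemes, and we use the notation which is customary for $\ell$-adic sheaves. In particular ``perverse'' refers to the t-structure of \cite{AC}, and ``lisse'' to overconvergent $F$-isocrystals. The cohomology of $K_X$ is rigid cohomology, compatibly with Frobenius and pull-back (\cite{Ab} for smooth $X$, \cite{La} in general). Besides the six operations, base change and the trace formula \cite{ELS}, we need the following facts.
\begin{itemize}
\item[(a)] Every complex is generically lisse on its support. Perverse objects have finite length, and the simple ones are the intermediate extensions of irreducible lisse objects (\cite{AC}, section 1).
\item[(b)] If $f$ is affine, $f_!$ is left t-exact. If $j$ is an affine immersion, $j_!$ and $j_*$ are t-exact. Hence restriction to the zero set of $s$ functions takes $D^{\ge0}$ to $D^{\ge-s}$ (\cite{AC}, section 1.3).
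\item[(c)] Let $j$ be the inclusion of the complement of a principal divisor, and let $M$ be perverse. The kernel and the cokernel of $j_!M\to j_*M$ are those of the nilpotent operator $N:\Psi\to\Psi(-1)$ on unipotent nearby cycles \cite{AC2}.
\item[(d)] $\IC_X$ is pure of weight 0. The alternating traces of the powers of Frobenius on its stalks are rational, and equal to their $\ell$-adic counterparts (\cite{AC}, section 4).
\end{itemize}

Put $\mu=m+1$. We call a complex {\it divisible} if its stalks at all closed points have slopes $\ge\mu$. The next lemma is a $p$-adic version of integrality theorems of Deligne \cite{De} and Zheng \cite{Zh}.

\begin{lem}\label{div}
Let $M$ be a divisible complex on $X$.
\begin{itemize}
\item[(i)] $H^*_c(X,M)$ has slopes $\ge\mu$.
\item[(ii)] All subquotients of the perverse cohomology objects of $M$ are divisible.
\item[(iii)] If $j$ is an open immersion, $j_*M$ is divisible.
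\end{itemize}
\end{lem}
\begin{proof}
(i) We repeat Deligne's argument. By stratifying and fibering in curves, we reduce to a lisse $M$ on a smooth affine curve. Then $H^0_c=0$, and after extending $k$ the group $H^2_c$ is a quotient of a sum of stalks twisted by $(-1)$. The Euler product of $M$ has no zero on the disc $|q^\mu T|<1$. The trace formula gives the claim for $H^1_c$.

(ii) We use induction on the dimension $e$ of the support. The assertion is stable under extensions. So we may take $M=j_!L[e]$, where $L$ is lisse, irreducible and divisible on a smooth affine subvariety of dimension $e$. The kernel $Q$ of $M\to j_{!*}L[e]$ has smaller support, and it suffices to show that $Q$ is divisible.

Let $Q'\subset Q$ be a maximal divisible subobject, and suppose that $Q/Q'$ has a simple subobject $R$. For every affine open $X'\subset X$, fact (b) gives $H^0_c(X',R)\subset H^0_c(X',M/Q')$. By (i) this group has slopes $\ge\mu$. On a smooth dense open subset $T$ of its support, $R$ equals $L'[s]$ with $L'$ lisse. Let $y\in T$ be a closed point. Shrink $T$ around $y$ so that it is closed in an affine open subset of $X$, and $y$ is the zero set of coordinates $t_1,\dots,t_s$. The successive boundary maps give
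\[
L'_y\to H^s_c\bigl(T\setminus\{t_1\cdots t_s=0\},L'\bigr),
\]
and each of them is injective by (b). So $L'$ is divisible, and by induction so is $R$. This contradicts the choice of $Q'$.

(iii) By Mayer--Vietoris and (ii), we may assume that we are in the situation of (c). By (ii), $\ker N\subset j_!M$ is divisible. The map $N^r$ embeds $\ker N^{r+1}/\ker N^r$ in $(\ker N)(-r)$. Hence $\Psi$, the cokernel of $N$, and $j_*M$ are divisible.
\end{proof}

\subsection{The induction}\label{setup}
Let $X$ be as in Theorem \ref{local}, of dimension $d$. Define $\Delta$ by the triangle
\[
\Delta\to K_X\to\IC_X\xrightarrow{+1}.
\]
We have $K_X\in D^{\le d}$, and its top perverse cohomology maps onto the simple object $\IC_X[d]$. Thus $\Delta\in D^{\le d}$. We prove together the following two properties of an open subset $X'\subset X$.
\begin{itemize}
\item[(A)] $\Delta$ is divisible on $X'$.
\item[(B)] There are an alteration $\sigma:Y\to X'$ and an integer $N$ such that, for each chart $S$ of $X'$, each $i\le m$ and each $\omega\in\sW^i(S)$, the form $p^N\sigma^*\omega$ is regular on $Y_S$. Moreover, any two $X'$-morphisms from a smooth variety to $Y$ give the same pull-back of this form.
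\end{itemize}
Property (B) persists when $Y$ is replaced by a higher alteration. So there is a largest open subset on which (A) and (B) hold, and it contains $U$.

Assume that it is not $X$. We shrink $X$ around a generic point of the complement. Then $X$ is affine, the complement $Z$ is smooth and irreducible, and $\Delta|_Z$ has lisse cohomology. Let $s=\dim Z$ and $c=d-s\ge2m+2$. Lifting a Noether normalization of $Z$ gives a morphism $X\to B=\A^s$ for which $Z\to B$ is finite and onto. We shall show that (A) and (B) hold over a dense open subset of $B$, which is a contradiction. We shrink $B$ to smaller affine open subsets without further notice.

Let $X^+\subset\P^e_B$ be the closure of a closed embedding $X\subset\A^e_B=\{x_0\neq0\}$. Define $P\subset\P^{e+1}_B$ by the equations of $X^+$ together with $y(y-x_0)=0$, where $y$ is the new coordinate. Then $X=\{y\ne0\}$ is open in $P$, and $P$ retracts onto $P\setminus X$. Consequently, for each closed point $t\in B$,
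\begin{equation}\label{double}
H^*_c(X_t)\to H^*(P_t)\quad\text{is injective.}
\end{equation}

We apply \cite{dJ}, Theorem 4.1 over the perfect closure of $k(B)$ and spread out. We obtain a power of Frobenius $B'\to B$ and a truncated proper hypercovering $\epsilon:Y_\bullet\to P$ with these properties.
\begin{itemize}
\item Each $Y_r$ is smooth and projective over $B'$.
\item On each component of $Y_r$, the preimage $E_r$ of $Z$ is either everything or a relative strict normal crossings divisor.
\item Over $X$, the scheme $Y_0$ is an alteration $\sigma:Y\to X$ which satisfies (B) on $X\setminus Z$.
\end{itemize}
We truncate at level $c+3$, which does not affect the degrees we use. We identify the points and the \'etale sites of $B$ and $B'$. Put
\[
\sF={\rm Cone}\bigl(W\Omega^\bullet_{Y_\bullet}\to W\Omega^\bullet_{Y_\bullet}(\log E_\bullet)\bigr)[-1],
\]
where the second complex is zero on the components contained in $E_\bullet$. Let $\sF_r$ be the same complex at level $r$. These complexes compute the corresponding cones of (log) crystalline cohomology (\cite{Il}, \cite{Ma}).

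Choose a smooth formal lift $\sB$ of $B'$ with a lift of Frobenius. The same cone for crystalline cohomology relative to $\sB$ is a perfect complex $\sL$ which commutes with base change \cite{NS}. The Gauss--Manin filtration of $R\Gamma(Y_\bullet,\sF)$ has graded pieces $\sL\otimes\Omega^u_\sB[-u]$, and likewise modulo $p^r$. The modules
\[
L^v=H^v(\sL)_\Q\qquad(v\le c)
\]
are convergent $F$-isocrystals, and we may assume that their Newton polygons are constant. By the comparison of log crystalline with rigid cohomology \cite{Sh} and by proper descent \cite{Ts},
\[
L^v_t=H^v_{Z_t}(P_t)=H^v_{Z_t}(X_t).
\]

A component $T$ of $Y_{r,t}$ inside $E_r$ contributes $H^{v-r}(T)$ to $L^v_t$, and it occurs only for $r\ge1$. The other components contribute the groups $H^{v-r-l-1}(T)(-l)$, where $T$ is an intersection of $l\ge1$ branches of $E_{r,t}$. So the eigenvalues of Frobenius on $L^v_t$ are Weil numbers of integral weight, and
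\begin{equation}\label{upper}
\text{the slopes of $L^v$ lie in $[0,v-1]$.}
\end{equation}

\begin{lem}\label{slice}
Let $t\in B$ be a closed point. Then $H^v(Z_t,\Delta)=0$ for $v>c$. For $v\le c$ there are injections
\[
H^v(Z_t,\Delta)^{<\mu}\hookrightarrow(L^v_t)^{<\mu}\hookrightarrow H^v(P_t).
\]
The first is bijective if $v<c$, and the second forgets the supports.
\end{lem}
\begin{proof}
The first assertion holds because $\Delta|_Z$ lies in $D^{\le d}$ and has lisse cohomology.

Restrict all complexes to $X_t$, and let $j$ be the inclusion of $X_t\setminus Z_t$. By (A) and Lemma \ref{div}(iii), $j_*j^*\Delta$ is divisible. So $H^v_{Z_t}(X_t,\Delta)$ and $H^v(Z_t,\Delta)$ agree in slopes $<\mu$. By (b), the restriction $I$ of $\IC_X$ lies in $D^{\ge c}$. Thus $H^v_{Z_t}(X_t,I)=0$ for $v<c$, which gives the statements on the first map.

As $X_t$ is affine and $j_*j^*I\in D^{\ge c}$, we also have $H^{v-1}_c(X_t,j_*j^*I)=0$ for $v\le c$. By Lemma \ref{div}(i), $H_c^{v-1}(X_t,j_*K)$ then has slopes $\ge\mu$. Hence $H^v_{Z_t}(X_t)\to H^v_c(X_t)$ is injective in slopes $<\mu$. We conclude by \eqref{double}.
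\end{proof}

\begin{lem}\label{section}
Let $\rho$ be a torsion free lisse $\Z_p$-sheaf on $B$, and $n\le c$. Then
\[
\epsilon^*:H^n_Z(X,\rho\otimes W\Omega^\bullet_X)_\Q\to H^n_{E_\bullet}(Y_\bullet,\rho\otimes W\Omega^\bullet)_\Q
\]
has a section which commutes with $\varphi$.
\end{lem}
\begin{proof}
We view $\rho$ as a unit-root $F$-crystal. For a $B$-scheme $T$ of finite type there are functorial maps
\[
R\Gamma_{\rm conv}(T,\rho)\to R\Gamma_{\rm crys}(T,\rho)_\Q\to R\Gamma(T,\rho\otimes W\Omega^\bullet_T)_\Q.
\]
Indeed, embed $T$ locally in a smooth formal scheme with a lift of Frobenius. The functions on the tube map to the completed divided power envelope with $p$ inverted, and the envelope maps to $W\sO_T$. Both arrows are isomorphisms if $T$ is smooth over $k$ (\cite{Sh}, Theorem 3.1.1; \cite{Il}, II.1; \cite{Et}). Convergent cohomology with coefficients satisfies descent for proper hypercoverings \cite{Ts}. We apply this over $X$ and over $X\setminus Z$. It follows that the composite of $\epsilon^*$ with the map from $H^n_{Z,{\rm conv}}(X,\rho)$ is bijective.
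\end{proof}

\subsection{The minimal slope}

\begin{prop}\label{key}
For $v\le c$, the slopes of $L^v$ are $\ge\mu$.
\end{prop}
\begin{proof}
Suppose not. Let $\lambda=b/a<\mu$ be the smallest slope which occurs in the $L^v$ with $v\le c$. Let $n\le c$ be the largest degree in which it occurs. Put $i=\lfloor\lambda\rfloor\le m$ and $\Theta=\varphi^a-p^b$, and fix a closed point $t\in B$.

{\it Step 1: either $i=0$ or $i\le n-2$.} Otherwise \eqref{upper} gives $\lambda=n-1\ge1$. In particular $n\le m+1<c$. By Lemma \ref{slice}, the Frobenius of $k(t)$ has an eigenvalue $\alpha$ of slope $\lambda$ on $H^n(Z_t,\Delta)=H^{n-1}(Z_t,\IC_X)$. By (d) its weight $w$ is at most $n-1$. The eigenvalue $\alpha$ occurs in no other $H^v(Z_t,\Delta)$: for $v<n$ by \eqref{upper}, and for $v>n$ by the choice of $n$. The alternating traces are rational by (d). So the conjugate $|k(t)|^w/\alpha$ occurs in some $H^v(Z_t,\Delta)$. Its slope is $w-\lambda\le0<\lambda$. By Lemma \ref{slice} this contradicts the choice of $\lambda$.

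{\it Step 2: construction of an eigenclass.} The first step $L'$ of the slope filtration of $L^n$ is isoclinic of slope $\lambda$. If $D$ is the constant isocrystal $\Q_p[\varphi]/(\Theta)$, then ${\mathcal H}om(D,L')$ is unit-root, so it comes from a $p$-adic local system. (See \cite{Ka} and \cite{Ke}, sections 3 and 4, for these facts.) Let $\rho$ be a lattice in the dual local system. Evaluation gives a nonzero horizontal section $e$ of $\rho\otimes L^n$ with $\Theta e=0$. Being horizontal, $e$ does not vanish at $t$.

The Gauss--Manin filtration of $R\Gamma(Y_\bullet,\rho\otimes\sF)_\Q$ has
\[
E_1^{u,v}=\Gamma(\sB,\rho\otimes L^v\otimes\Omega^u_\sB).
\]
For $v\le n$ the slopes of $L^v$ are $\ge\lambda$, so the powers of $p^{-b}\varphi^a$ are bounded on it (\cite{Ka}, 1.5). On $\Omega^u_\sB$ with $u\ge1$, Frobenius is divisible by $p$. A geometric series therefore inverts $\Theta$ on $E_1^{u,v}$ for $u\ge1$ and $v\le n$.

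Let $G$ be the step of the d\'ecal\'ee filtration which keeps exactly the rows $v\le n$. Then $\Theta$ is bijective on the outer terms of the exact sequence
\[
H^n(\Fil^1G)\to H^n(G)\to E_1^{0,n}\to H^{n+1}(\Fil^1G).
\]
So $e$ lifts to a class in $H^n(G)$ which is killed by $\Theta$. We map this class to $H^n_{E_\bullet}(Y_\bullet,\rho\otimes W\Omega^\bullet)_\Q$ and apply the section of Lemma \ref{section}.

Let $\tilde B$ be the strict henselization of $B$ at a geometric point $\bar t$ over $t$. On the chart $S=X\times_B\tilde B$ the sheaf $\rho$ is trivial. We take a coordinate in which $e$ does not vanish at $\bar t$, and obtain
\[
\xi\in H^n_Z(S,W\Omega^\bullet_S)_\Q,\qquad\Theta\xi=0.
\]
Pull $\xi$ back to $Y_\bullet$, restrict to the fiber over $\bar t$ and forget the supports. By Lemma \ref{slice} the result is a nonzero class of slope $\lambda$ in $H^n(P_{\bar t})=H^n(Y_{\bullet,\bar t},W\Omega^\bullet)_\Q$. The cohomology of $W\Omega^{>i}$ has slopes $\ge i+1>\lambda$. So if $\xi'$ denotes the image of $\xi$ in $H^n_Z(S,W\Omega_S^{\le i})_\Q$, then
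\begin{equation}\label{nonzero}
\epsilon^*\xi'\ne0\quad\text{in } H^n_{E_\bullet}(Y_{\bullet,S},W\Omega^{\le i})_\Q.
\end{equation}

{\it Step 3: the contradiction.} By Proposition \ref{noeigen}, $\xi'$ maps to zero in $H^n_Z(S,\sW^{\le i})_\Q$. If $i=0$ this says that $\xi'=0$, contrary to \eqref{nonzero}.

So let $i\le n-2$, and let $S^\circ\subset S$ be the preimage of $X\setminus Z$. The terms of $W\Omega_S^{\le i}$ and of $\sW^{\le i}$ are acyclic on $S$. For both complexes the boundary map $H^{n-1}(S^\circ,-)\to H^n_Z(S,-)$ is therefore bijective. Hence $\xi'$ is the boundary of a class $\zeta$ which dies in $H^{n-1}(S^\circ,\sW^{\le i})_\Q$. By (B), on $S^\circ$ the map $p^N\epsilon^*$ factors as
\[
W\Omega^{\le i}_S\to\sW^{\le i}\to\epsilon_*W\Omega^{\le i}_{Y_{\bullet,S}}.
\]
So $\epsilon^*\zeta=0$, and then $\epsilon^*\xi'=0$. This again contradicts \eqref{nonzero}.
\end{proof}

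\begin{proof}[Proof of Theorem \ref{local}]
In the situation of section \ref{setup}, Proposition \ref{key} and Lemma \ref{slice} show that (A) holds on $X$. We prove (B).

By Proposition \ref{key} and \eqref{upper}, $L^v=0$ for $v\le m+1$. The cohomology of $\sL$ is finitely generated. So one power of $p$ kills $H^v(\sL/p^r)$ for all $r$ and all $v\le m+1$. By the Gauss--Manin filtration, the same holds for the higher direct images of $\sF_r$ on the \'etale site of $B$ in degrees $\le m+1$. The complex $R\epsilon_*\sF_r$ is supported on $Z$, which is finite over $B$. So the same holds for its cohomology sheaves. We obtain an $N'$ with
\begin{equation}\label{torsion}
p^{N'}H^v(Y_{\bullet,S},\sF_r)=0\quad\text{for all charts $S$, all $r$ and all } v\le m+1.
\end{equation}

Let $\omega\in\sW^i(S)$ with $i\le m$, and put $\omega_0=p^N\sigma^*\omega$. This form is regular off $E_0$, by (B) on $X\setminus Z$. It is logarithmic at the generic points of $E_0$ by Lemma \ref{log}. As $W_r\Omega^i(\log E_0)$ is an iterated extension of vector bundles, $\omega_0$ is a section of it for every $r$. Again by (B), the two pull-backs of $\omega_0$ agree on the components of $Y_1$ which are not contained in $E_1$.

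Thus $F^r\omega_0$ is a closed section of $W_r\Omega^i_{Y_\bullet}(\log E_\bullet)$ over $S$, and it defines a hypercohomology class of degree $i$. By \eqref{torsion}, $p^{N'}$ times this class lifts to $H^i(Y_{\bullet,S},W_r\Omega^\bullet)$. We apply the edge map to $H^0(Y_{\bullet,S},\sH^i(W_r\Omega^\bullet))$. Recall that $F^r$ induces an isomorphism $W_r\Omega^i\cong\sH^i(W_r\Omega^\bullet)$ (\cite{IR}, III.1.4). We get a section of $W_r\Omega^i$ on $Y_{\bullet,S}$ which agrees with $p^{N'}\omega_0$ off $E_0$. As $r$ is arbitrary, $p^{N'}\omega_0$ is regular, and its two pull-backs agree on all of $Y_{1,S}$.

A morphism from a smooth variety $T$ to $Y\times_XY$ lifts to $Y_1$ after an alteration $T'\to T$. Pull-back along $T'\to T$ is injective on $W\Omega^i$, since this is true for dominant \'etale maps and for Frobenius. This proves (B). The induction is complete, and the first assertion of the theorem is proved.

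Now let $X$ be projective. By Lemma \ref{div}(i), $H^n(X)^{<\mu}=H^n(X,\IC_X)^{<\mu}$, which is pure of weight $n$ by (d). Any alteration $\sigma:Y\to X$ extends to a hypercovering by smooth projective varieties. The descent spectral sequence shows that the kernel of $\sigma^*$ on $H^n(X)$ has weights $<n$. This gives \eqref{inj}.
\end{proof}

\section{Homological Chow groups and alterations}\label{chow}

\subsection{Decomposition of the graph}
We iterate the decomposition of \cite{BE}, section 3.2, in the way Paranjape \cite{Pa} and Laterveer \cite{Lat} iterate Bloch's decomposition of the diagonal.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sigma:Y\to X$ be an alteration and $d=\dim X$. A bar denotes base change to $\bar k$. We claim that the graph of $\sigma$ satisfies
\begin{equation}\label{graph}
\Gamma_\sigma=\sum_\nu A_\nu\times z_\nu+\Gamma'\quad\text{in } CH_d(\bar Y\times\bar X).
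\end{equation}
Here $A_\nu\subset\bar Y$ is a subvariety of some codimension $i_\nu\le m$, $z_\nu\in CH_{i_\nu}(\bar X)$, and $\Gamma'$ lies over a closed subset of $\bar Y$ of codimension $\ge m+1$.

Indeed, consider a $d$-cycle which lies over a subvariety $A$ of codimension $i\le m$. Its generic fiber is an $i$-cycle on $X\times_k\bar k(A)$. The field $\bar k(A)$ embeds in $\overline{k(X)}$ over $\bar k$, and extension of the ground field is injective on rational Chow groups. So the generic fiber is equivalent to a constant cycle $z$. The given cycle is then equivalent to $A\times z$ plus a cycle over a proper closed subset of $A$. Induction on $i$ gives \eqref{graph}.

An $e$-dimensional subvariety $z$ of a projective variety $T$ defines a linear form $\int_z$ on $H^{2e}(T)$: pull back to an alteration of $z$, take the trace, and divide by the degree. This construction commutes with push-forward of cycles. It respects rational equivalence, since a multiple of a relation is a sum of images of principal divisors on smooth varieties. By Poincar\'e duality on $\bar Y$, a class $\Gamma\in CH_d(\bar Y\times\bar X)$ thus gives a map $\Gamma^*:H^n(\bar X)\to H^n(\bar Y)$ which preserves slopes. We have $\Gamma_\sigma^*=\sigma^*$.

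The map $\Gamma'^*$ factors through Gysin maps from smooth projective varieties of dimension $\le d-m-1$. So its image has slopes $\ge m+1$. For $\alpha\in H^n(\bar X)^{<m+1}$, the relation \eqref{graph} therefore reads
\begin{equation}\label{action}
\sigma^*\alpha=\sum_{2i_\nu=n}\Bigl(\int_{z_\nu}\alpha\Bigr)[A_\nu].
\end{equation}

By Theorem \ref{local}, $\sigma^*\alpha\ne0$ if $\alpha\ne0$. So $H^n(X)^{<m+1}=0$ unless $n=2i$ with $i\le m$. In that case let $N_i$ be the span of the forms $\int_z$ for $z\in CH_i(\bar X)$. These forms vanish in slopes $\ne i$, and by \eqref{action} they separate the elements of $H^{2i}(\bar X)^{<m+1}$. Hence this space is dual to $N_i$. The Galois action on cycles gives an action of Frobenius on $N_i$ which has finite order. If $t_i$ is its trace, then the trace of Frobenius on $H^{2i}(X)^{<m+1}$ is $t_iq^i$.

The eigenvalues on this space are exactly the reciprocal poles of the zeta function which are of the form $q^i$ times a root of unity. They are stable under conjugation over $\Q$, so $t_i\in\Z$. The trace formula \cite{ELS} now gives
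\[
|X(\F_q)|\equiv\sum_{i=0}^m t_iq^i\ \text{ modulo } q^{m+1}.
\]
If $CH_i(X\times_k\overline{k(X)})=\Q$, this group is spanned by a linear section defined over $k$. The section has nonzero degree, so $N_i$ is a line with trivial action, and $t_i=1$.
\end{proof}

\subsection{A toric example}\label{toric}
We refer to \cite{Fu} for toric varieties.

\begin{proof}[Proof of Proposition \ref{counter}]
Let $X_1$ be the projective toric threefold whose fan consists of the cones over the faces of the cube $[-1,1]^3$. Counting orbits gives
\[
|X_1(\F_q)|=(q-1)^3+8(q-1)^2+12(q-1)+6=1-q+5q^2+q^3.
\]
Over any field, $CH_0(X_1)=\Q$, and $CH_1(X_1)$ is spanned by the 12 invariant curves. They correspond to the edges of the cube. The three edges at a vertex give the three invariant curves of a toric surface of Picard rank 1, so their classes are proportional. Hence $CH_1(X_1)=\Q$.

For $m\ge2$ let $X_m$ be the normal projective cone over $X_{m-1}$ for an ample line bundle. It is toric, and the complement of the vertex is a line bundle over $X_{m-1}$. By induction $CH_i(X_m)=\Q$ for $i\le m$ over any field, and
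\[
|X_m(\F_q)|=1+q|X_{m-1}(\F_q)|\equiv1+q+\dots+q^{m-1}-q^m\ \text{ modulo } q^{m+1}.
\]

Let $d=m+2$. Choose a basis of the lattice of $X_m$ such that the last coordinate vanishes on no ray. Apply the matrix ${\rm diag}(p^r,\dots,p^r,1)$ to the fan, and let $X$ be the resulting toric variety. The map $X_m\to X$ is a finite universal homeomorphism, so it preserves rational Chow groups and numbers of points.

For $r\gg0$, all primitive ray generators of $X$ are congruent modulo $p$ to nonzero multiples of the last basis vector. Let $x_1,\dots,x_d$ be the coordinates of the torus and $D$ the reduced boundary. Then $d\log x_1,\dots,d\log x_{d-1}$ have no residues, while $d\log x_d$ has a nonzero residue along each component of $D$. It follows that
\[
\Omega^{[i]}=\bigoplus_{d\notin I}\sO_X\,d\log x_I\ \oplus\ \bigoplus_{d\in I}\sO_X(-D)\,d\log x_I,
\]
where $I$ runs through the subsets of $\{1,\dots,d\}$ with $i$ elements.

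Condition (2) of Definition \ref{def} holds because $C_1(f^p\,d\log x_I)=f\,d\log x_I$. Toric varieties are $F$-rational, and both $\sO_X$ and $\sO_X(-D)=\omega_X$ are Cohen--Macaulay. So $H^l_x(\Omega^{[i]})=0$ for $l<d$, and condition (3) holds. Thus $X$ is pre-$m$-$F$-rational.
\end{proof}

These varieties satisfy \eqref{depth} as well. Being toric, they have a resolution $\sigma:Y\to X$ with $R\sigma_*\sO_Y=\sO_X$, so they are Witt-rational (\cite{BE}, Remark 2.5). The case $m=1$ thus shows that the hypothesis of \cite{BE} on the singularities does not suffice for a congruence modulo $q^2$.

\end{document}
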